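\documentclass[11pt]{article}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\OS}{OS}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{\bf Sylvester-Gallai for Subspaces: Strictly Between $3k$ and $4k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $k$-dimensional subspaces of $\C^\ell$ with pairwise trivial intersections, each of which forms a dependent triple with a $\delta$ fraction of the others. Dvir and Hu bounded the dimension of such an arrangement by $O(k^4/\delta^2)$, and Dvir, Garg, Oliveira and Solymosi improved this to $\lceil 4k/\delta\rceil-1$. We show that the largest possible dimension is $4k/\delta-\Theta(k)$, uniformly in $k$ and $\delta$.

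For $\delta=1$ the answer was known to lie between $3k$ and $4k-1$. We show that, for large $k$, neither is correct. The dimension is at most $(4-c)k$ for an absolute constant $c>0$, and there are arrangements of dimension $(3.4627\ldots-o(1))k$, defined over the rationals. Their dependent triples are the lines of a binary projective space, and we prove that they are exactly optimal for this pattern of triples.
\end{abstract}

\section{Introduction}

If no line contains exactly two points of a finite set in real space, then the set is collinear. This is the Sylvester-Gallai (SG) theorem. Kelly~\cite{Kel86} proved that over the complex numbers such a set is coplanar, and the nine points of the Hesse configuration show that it need not be collinear. Quantitative versions, in which only a $\delta$ fraction of the pairs lie in collinear triples, were obtained in~\cite{BDWY13,DSW14a}. Dvir and Hu~\cite{DH16} replaced the points by subspaces.

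\begin{definition}[SG arrangement]
Let $0<\delta\le1$ and $n\ge2$. A list of $k$-dimensional subspaces $V_1,\ldots,V_n\subseteq\C^\ell$ is a {\em $(k,\delta)$-SG arrangement} if $V_i\cap V_j=\{0\}$ for all $i\ne j$ and if, for each $i$, there are at least $\delta(n-1)$ indices $j\neq i$ for which $V_i+V_j$ contains some $V_h$ with $h\notin\{i,j\}$. Its {\em dimension} is $\dim(V_1+\cdots+V_n)$. We write $\sg(k,\delta)$ for the largest dimension of such an arrangement, over all $n$ and $\ell$.
\end{definition}

Kelly's theorem says that $\sg(1,1)=3$. The main theorem of~\cite{DH16} is $\sg(k,\delta)=O(k^4/\delta^2)$. (It is stated with $\delta n$ in place of $\delta(n-1)$, which affects only the implied constant.) The best bound we know of is due to Dvir, Garg, Oliveira and Solymosi.

\begin{theorem}[\cite{DGOS18}] \label{thm:dgos}
$\sg(k,\delta)\le\lceil 4k/\delta\rceil-1$.
\end{theorem}

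A direct sum of Hesse configurations gives $\sg(k,1)\ge3k$, and it is left open in~\cite{DGOS18} whether $4k-1$ is tight when $k>1$. Our main theorem improves Theorem~\ref{thm:dgos} for all $\delta$, by an amount of the best possible order.

\begin{theorem} \label{thm:sg}
There is an absolute constant $c>0$ such that, for all $k\ge1$ and $0<\delta\le1$,
$$\Big(\frac4\delta-2\Big)k<\sg(k,\delta)\le\Big(\frac4\delta-c\Big)k.$$
\end{theorem}

The upper bound implies Theorem~\ref{thm:dgos}, and is strictly stronger once $k>1/c$.

The lower bound comes from a classical reflection arrangement. Let $m=\lfloor4/\delta\rfloor-1\ge3$ and $\zeta=e^{2\pi\sqrt{-1}/3}$. The $n=3\binom m2$ vectors $\mathbf e_i-\zeta^a\mathbf e_j$, with $1\le i<j\le m$ and $a\in\{0,1,2\}$, span $\C^m$. Each forms a dependent triple with each of the $6m-10$ others whose supports meet its own, and
$$\frac{6m-10}{n-1}=\frac{4(3m-5)}{3m^2-3m-2}\ge\frac4{m+1}\ge\delta.$$
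Tensoring the lines spanned by these vectors with $\C^k$ gives a $(k,\delta)$-SG arrangement of dimension $mk>(4/\delta-2)k$.

Theorem~\ref{thm:sg} rules out $4k-1$ for large $k$, and it is natural to guess that $\sg(k,1)=3k$. Our second theorem shows that this is also false. Put $\gamma_m=\prod_{i=1}^{m-1}(1-2^{-i})^{-1}$.

\begin{theorem} \label{thm:example}
Let $m\ge2$ and $k=\prod_{i=1}^{m-1}(2^i-1)$. There is a $(k,1)$-SG arrangement $(V_p)_{p\in\F_2^m\setminus\{0\}}$, defined over $\Q$, of dimension $2^{\binom m2}=\gamma_mk$, such that
\begin{equation} \label{eqn:pattern}
V_{p+q}\subseteq V_p+V_q\qquad\text{for all }p\ne q.
\end{equation}
Conversely, for every $k$, complex subspaces $(V_p)_{p\in\F_2^m\setminus\{0\}}$ of dimension $k$ that satisfy~\eqref{eqn:pattern} span a space of dimension at most $\gamma_mk$.
\end{theorem}

For $m=4$ this gives fifteen subspaces of dimension $21$ that span $\Q^{64}$.

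\begin{corollary} \label{cor:limit}
The limit $\gamma=\lim_{k\to\infty}\sg(k,1)/k$ exists, and
$$3.4627\ldots=\prod_{i\ge1}(1-2^{-i})^{-1}\le\gamma\le4-c.$$
\end{corollary}

We do not determine $\gamma$, and we do not know whether it equals the infinite product. The constant $c$ is effective, but the value given by our proof is extremely small.

\subparagraph{Overview of the proof:}
We first pass to a quotient in which the orthogonal projections onto the spaces add up to a multiple of the identity. There, a second moment computation recovers the bound $4k/\delta$. The computation is tight only if almost every dependent triple looks like three lines at $60^\circ$ in a plane, tensored with $\C^k$, and almost every other pair is orthogonal. We show that the total deviation from this picture cannot be too small.

Call two spaces neighbors if they lie in a dependent triple. Suppose first that two neighbors of the same space are nearly always neighbors of each other, as happens for $\delta=1$. A typical quadruple of spaces then gives three nearly anticommuting matrices, and computing the square of their product in two ways yields $9=27$. Otherwise, many spaces have many non-adjacent pairs of neighbors. Around such a space we find many nearly orthogonal copies of $\C^k$, as in the root system of type $A$. The ambient dimension limits how orthogonal they can be, and this forces a deviation of just the required size.

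Theorem~\ref{thm:example} is proved by different means. The ambient space is the top degree of the Orlik--Solomon algebra of the binary projective space, which is a model of the Steinberg representation of $\mathrm{GL}_m(\F_2)$. The spaces $V_p$ correspond to the affine charts. They are versions of the affine Steinberg module of Lusztig~\cite{Lus74}.

\subparagraph{Connection to earlier methods.}
Combining Barthe's theorem~\cite{Bar98} with the contraction of overpopulated subspaces goes back to~\cite{DSW14b,DH16}. For $k=1$, the second moment computation in this position appears in de Borbon and Panov~\cite{dBP} and, together with a choice of quotient like ours, in Kroeker and Lund~\cite{KL26}. Lemmas~\ref{lem:balance} and~\ref{lem:excess} adapt these arguments to subspaces. Kroeker and Lund also go beyond the second moment for points in complex three-space, using a fourth moment inequality for rank one projections. Our argument from Lemma~\ref{lem:triple} onward is different and works in every rank. It was guided by the theorem of De Medts and Rehren~\cite{DR17} on which $3$-transposition groups give Jordan algebras, although we do not use that theorem.

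\subparagraph{Organization.}
Section~\ref{sec:systems} reduces the upper bound in Theorem~\ref{thm:sg} to a statement about balanced systems, Theorem~\ref{thm:main}. Section~\ref{sec:gram} proves an inequality for block Gram matrices, which is used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}. Section~\ref{sec:example} is independent of these and proves Theorem~\ref{thm:example}, from which we deduce Corollary~\ref{cor:limit}.

Throughout, $\|A\|$ is the Frobenius norm and $\Rea A=(A+A^*)/2$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{Reduction to balanced systems} \label{sec:systems}

A linear map can change the dimensions of the spaces and create intersections. The following notion keeps the part of the SG condition that survives.

\begin{definition}[$D$-system]
Let $W_1,\ldots,W_n$ be subspaces of $\C^d$, of any dimensions, and let $D>0$. A family of subsets of $[n]$, called {\em lines}, is a {\em $D$-system} for these spaces if the following hold.
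\begin{enumerate}
\item Each line has at least three elements, and two distinct lines share at most one element.
\item For each line $L$ and distinct $x,y\in L$, the space $W_x+W_y$ equals $W_L:=\sum_{z\in L}W_z$.
\item For each $x\in[n]$, the {\em degree} $\deg(x):=\sum_{L\ni x}(|L|-1)$ is at least $D$.
\end{enumerate}
\end{definition}

A $(k,\delta)$-SG arrangement has a $\delta(n-1)$-system. Its lines are the sets $\{i:V_i\subseteq U\}$ of size at least three, where $U$ is a subspace of dimension $2k$. Indeed, any two of the spaces in such a $U$ span it. A $D$-system for a list of spaces is also a $D$-system for their images under any linear map.

\begin{definition}[balanced]
Subspaces $W_1,\ldots,W_n\subseteq\C^d$, with $d\ge1$, are {\em $\lambda$-balanced} if $\lambda>0$ and their orthogonal projections satisfy $\sum_x\Proj_{W_x}=\lambda I$.
\end{definition}

The next lemma is a form of Barthe's theorem for subspaces (compare~\cite{Bar98,BCCT08,DH16}). We include its short proof.

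\begin{lemma} \label{lem:balance}
Suppose that $V_1,\ldots,V_n$ span $\C^\ell$, where $\ell\ge1$. There is a linear map $M:\C^\ell\to\C^d$ such that $M(V_1),\ldots,M(V_n)$ are $\lambda$-balanced for some $\lambda\le\frac1\ell\sum_i\dim V_i$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the minimum of $\frac1d\sum_i\dim M_0(V_i)$ over all surjective linear maps $M_0:\C^\ell\to\C^d$ with $d\ge1$. Then $1\le\lambda\le\frac1\ell\sum_i\dim V_i$. Take a minimizer $M_0$ with $d$ as small as possible, and put $W_i=M_0(V_i)$. For every surjective linear map $T:\C^d\to\C^j$ with $1\le j<d$ we have
\begin{equation} \label{eqn:stable}
\sum_i\dim T(W_i)>\lambda j.
\end{equation}
We may ignore the zero spaces. Let the columns of $B_i$ be a basis of $W_i$, and consider $f(X)=\sum_i\ln\det(B_i^*XB_i)$ on positive definite matrices $X$ of determinant $1$.

We claim that $f$ attains its infimum. Take a minimizing sequence $X_t=Q_t^*\diag(e^{s_1},\ldots,e^{s_d})Q_t$, where $Q_t$ is unitary and the numbers $s_1\ge\cdots\ge s_d$ depend on $t$ and sum to zero. We may assume that $Q_t\to Q$. Let $J_i\subseteq[d]$ index the rows of $QB_i$ that are not in the span of the earlier rows, and let $N_j=\sum_i|J_i\cap[j]|$. Then $N_d=\lambda d$, and $N_j>\lambda j$ for $1\le j<d$ by~\eqref{eqn:stable}. The minor of $QB_i$ on the rows $J_i$ is nonzero. So, by the Cauchy-Binet formula and summation by parts, there is a $C$ such that for all large $t$,
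$$f(X_t)\ge\sum_i\sum_{j\in J_i}s_j-C=\sum_{j=1}^{d-1}(N_j-\lambda j)(s_j-s_{j+1})-C.$$
Hence the $s_j$ stay bounded, and a subsequence of $X_t$ converges to a minimizer $X$.

For Hermitian $H$ of trace zero, the derivative of $f(X^{1/2}e^{\tau H}X^{1/2})$ at $\tau=0$ equals $\sum_i\tr(H\Proj_{X^{1/2}W_i})$, and it must vanish. Thus $\sum_i\Proj_{X^{1/2}W_i}$ is a scalar matrix, and its trace is $\lambda d$. Take $M=X^{1/2}M_0$.
\end{proof}

\begin{theorem} \label{thm:main}
There is an absolute constant $c>0$ such that, if $W_1,\ldots,W_n$ are $\lambda$-balanced and have a $D$-system, then
$$\lambda-\frac D4\ge\max\Big\{1,\ \frac{cD\lambda}{n}\Big\}.$$
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sg} using Theorem~\ref{thm:main}]
We may assume that the arrangement spans $\C^\ell$. Lemma~\ref{lem:balance} gives $\lambda$-balanced spaces with $\ell\le kn/\lambda$, and they have a $D$-system with $D=\delta(n-1)$. Note that $D\ge\delta n-1$ and $D\ge\delta n/2$. Averaging the two bounds of Theorem~\ref{thm:main} gives
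$$\lambda\ge\frac{\delta n-1}4+\frac12+\frac{c\delta\lambda}4\ge\frac{\delta n}4+\frac{c\delta\lambda}4.$$
Therefore $\ell/k\le n/\lambda\le4/\delta-c$.
\end{proof}

\section{An inequality for block Gram matrices} \label{sec:gram}

In this section, for matrices with $k$ columns we use the normalized real inner product $\ip AB=\frac1k\Rea\tr(A^*B)$ and its norm $|A|=\|A\|/\sqrt k$.

\begin{theorem} \label{thm:gram}
For every $0<\beta\le1$ there is an $\eta>0$ with the following property. Let $N$ be a nonempty finite set and let $1\le k\le d$. Let $U_x$, $x\in N$, be complex $d\times k$ matrices of operator norm at most $2$, and put $G_{xy}=U_x^*U_y$. Suppose that the numbers $\xi_{xy}\ge0$ satisfy:
\begin{enumerate}
\item $|G_{xx}-3I|\le\xi_{xy}$ for all $x,y$;
\item for all $x,y$, at least one of $|G_{xy}-I|$, $|G_{xy}+I|$ and $|\Rea G_{xy}|$ is at most $\xi_{xy}$;
\item $|G_{xy}-I|\le\xi_{xy}$ for at least $\beta|N|^2$ ordered pairs $(x,y)$.
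\end{enumerate}
Then $|N|^{-2}\sum_{x,y}\xi_{xy}^2\ge\eta k/d$.
\end{theorem}

Let $\mu$ be the uniform distribution on $N$, and set
$$\theta=10^{-8}\beta,\qquad\eta=\theta e^{-32/\theta},\qquad\varepsilon^2=\E_{\mu\times\mu}\,\xi^2.$$
Since $k\le d$, we may assume that $\varepsilon^2\le\eta$. Let $s_{xy}=\ip{U_x}{U_y}$. We have $|U_x|\le2$ and $|s_{xy}|\le4$. Also $s_{xy}=\ip{I}{G_{xy}}=\ip{I}{\Rea G_{xy}}$ and $|I|=1$, so by the second condition
\begin{equation} \label{eqn:near}
s_{xy}\text{ is within }\xi_{xy}\text{ of }\{-1,0,1\}.
\end{equation}
We will find a cluster on which $s$ is usually near $1$, show that the exceptions are controlled by $\xi$, and then count dimensions.

\subsection{Finding a cluster}

\begin{lemma} \label{lem:cluster}
There is a probability distribution $\rho\le2e^{16/\theta}\mu$ on $N$ such that $\E_{y\sim\rho}|s_{xy}-1|\le1/100$ for every $x$ in the support of $\rho$.
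\end{lemma}

\begin{proof}
We use an entropy form of the density increment argument. Let $\nu$ be a probability distribution on $N$ that maximizes
$$\Phi(\nu)=|\E_{x\sim\nu}U_x|^2-\theta\sum_x\nu(x)\ln\frac{\nu(x)}{\mu(x)},$$
and let $\bar U=\E_{x\sim\nu}U_x$.

By the third condition and Markov's inequality, $s_{xy}\ge1/2$ for a fraction at least $\beta-4\varepsilon^2\ge\beta/2$ of the pairs. So there are $y$ and a set $X_0$ with $\mu(X_0)\ge\beta/2$ such that $s_{xy}\ge1/2$ for all $x\in X_0$. The mean of $U_x$ over $X_0$ has norm at least $1/4$. Relative entropy is nonnegative, so comparing $\nu$ with the uniform distribution on $X_0$ gives
\begin{equation} \label{eqn:mean}
|\bar U|^2\ge\Phi(\nu)\ge\tfrac1{16}-\theta\ln(2/\beta)\ge\tfrac1{32}.
\end{equation}

The derivative of $-t\ln t$ is $+\infty$ at $0$, so $\nu$ has full support. The first order condition says that $2\ip{\bar U}{U_x}-\theta\ln(\nu(x)/\mu(x))$ does not depend on $x$. Its first term lies in $[-8,8]$, and $\nu(x)\le\mu(x)$ for some $x$. Hence $\nu\le e^{16/\theta}\mu$, and so $\E_{\nu\times\nu}\,\xi^2\le\theta$.

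For real $f$ with $\E_\nu f=0$, the second derivative of $\Phi((1+\tau f)\nu)$ at $\tau=0$ is nonpositive. This says that $2|\E_\nu f(x)U_x|^2\le\theta\,\E_\nu f^2$. Take $f(x)=\ip{U_x-\bar U}{Z}$, where $|Z|\le2$. Then $\E_\nu f^2=\ip{\E_\nu f(x)U_x}{Z}\le2\sqrt{\theta\,\E_\nu f^2/2}$, and therefore $\E_\nu f^2\le2\theta$. Apply this to both terms of
$$s_{xy}-|\bar U|^2=\ip{U_x-\bar U}{U_y}+\ip{U_y-\bar U}{\bar U}.$$
It follows that $s-|\bar U|^2$ has norm at most $3\sqrt\theta$ in $L^2(\nu\times\nu)$. By~\eqref{eqn:near}, the number $|\bar U|^2$ is within $4\sqrt\theta$ of $\{-1,0,1\}$, and by~\eqref{eqn:mean} it is within $4\sqrt\theta$ of $1$. Thus $\E_{\nu\times\nu}|s-1|\le7\sqrt\theta\le1/400$.

The set $X=\{x:\E_{y\sim\nu}|s_{xy}-1|\le1/200\}$ therefore has $\nu(X)\ge1/2$. Let $\rho$ be $\nu$ conditioned on $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gram}}

From now on $x$ and $y$ are independent samples from $\rho$. In particular,
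\begin{equation} \label{eqn:xirho}
\E\,\xi^2\le4e^{32/\theta}\varepsilon^2\le4\theta.
\end{equation}
Put $g_{xy}=s_{xy}-1$ and $Z_x=U_x-\E\,U$. For a scalar or matrix valued function $h$ of $(x,y)$, let
$$\Pi h=h-\E_xh-\E_yh+\E h.$$
The map $\Pi$ is an orthogonal projection in $L^2(\rho\times\rho)$, and it kills constants.

\begin{lemma} \label{lem:cube}
$\E\,g^2\le10\,\E\,\xi^2$.
\end{lemma}

\begin{proof}
Let $t=\Pi g$, so that $t_{xy}=\ip{Z_x}{Z_y}$ and $\E\,t^2\le\E\,g^2$. By Lemma~\ref{lem:cluster} and the symmetry of $g$, we have $|t-g|\le0.03$ on the support of $\rho\times\rho$. Hence $|t^3-g^3|\le0.045(t^2+g^2)$ there. Moreover $\E\,t^3$ is the squared norm of the real tensor $\E\,Z_x^{\otimes3}$. So
$$0\le\E\,t^3\le\E\,g^3+0.09\,\E\,g^2.$$
On the other hand, $g^3+g^2/2\le4\xi^2$ for every pair. If $g\le-1/2$, the left side is nonpositive. If $g>-1/2$, then $|g|\le\xi$ by~\eqref{eqn:near}, and $g\le3$. Together these inequalities give $0.41\,\E\,g^2\le4\,\E\,\xi^2$.
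\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
We always have $|G_{xy}-I|\le5$. By the second condition, either $|G_{xy}-I|\le\xi_{xy}$ or $s_{xy}\le\xi_{xy}$, and in the latter case $|g_{xy}|+\xi_{xy}\ge1$. So $|G_{xy}-I|\le5(|g_{xy}|+\xi_{xy})$ in both cases. Applying $\Pi$ to $G_{xy}-I$ gives $Z_x^*Z_y$. Hence, by Lemma~\ref{lem:cube},
$$\E|Z_x^*Z_y|^2\le\E|G_{xy}-I|^2\le550\,\E\,\xi^2.$$
By the first condition, \eqref{eqn:xirho} and Lemma~\ref{lem:cluster},
$$\E|Z_x|^2=\E\,s_{xx}-\E\,s_{xy}\ge3-\E\,\xi-1.01\ge1.$$
So the positive semidefinite $d\times d$ matrix $Y=\E\,Z_xZ_x^*$ has trace at least $k$, and
$$\E|Z_x^*Z_y|^2=\frac{\tr Y^2}k\ge\frac{(\tr Y)^2}{kd}\ge\frac kd.$$
With~\eqref{eqn:xirho} we get $k/d\le2200\,e^{32/\theta}\varepsilon^2\le\varepsilon^2/\eta$.
\end{proof}

\section{Proof of the main Theorem} \label{sec:main}

We now prove Theorem~\ref{thm:main}. Fix $\lambda$-balanced spaces $W_1,\ldots,W_n\subseteq\C^d$ with a $D$-system, and write
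$$P_x=\Proj_{W_x},\qquad k_x=\dim W_x,\qquad K=\sum_xk_x=\lambda d,\qquad\Gamma=\Big(\lambda-\frac D4\Big)K.$$
We have to show that $\Gamma\ge K$ and that $\Gamma=\Omega(DK\lambda/n)$.

\subsection{The second moment and its error terms}

Sums over pairs are always over ordered pairs. For a line $L$, put
$$k_L=\sum_{x\in L}k_x,\qquad a_L=\sum_{x\ne y\in L}\|P_xP_y\|^2,\qquad b_L=a_L-\frac{|L|-1}4k_L,\qquad F_L=\sum_{x\in L}P_x-\frac{|L|}2\Proj_{W_L}.$$
Let $\mathcal O$ be the set of pairs $(x,y)$ such that $x=y$ or no line contains both $x$ and $y$.

\begin{lemma} \label{lem:excess}
If $|L|=3$ then $\|F_L\|^2\le b_L$, and if $|L|\ge4$ then $a_L\le4b_L$. Moreover,
\begin{equation} \label{eqn:excess}
\Gamma=\sum_{(x,y)\in\mathcal O}\|P_xP_y\|^2+\sum_Lb_L+\frac14\sum_xk_x(\deg(x)-D),
\end{equation}
and all terms on the right are nonnegative. In particular $\Gamma\ge K$.
\end{lemma}

\begin{proof}
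Let $r=|L|$. Averaging $\dim W_L\le k_x+k_y$ over the pairs in $L$ gives $\dim W_L\le2k_L/r$. Since $\|P_xP_y\|^2=\tr(P_xP_y)$,
$$\|F_L\|^2=(a_L+k_L)-rk_L+\frac{r^2}4\dim W_L\le a_L-\frac{r-2}2k_L.$$
For $r=3$ the right side is $b_L$. For $r\ge4$ we get $a_L\ge\frac{r-2}2k_L\ge\frac{r-1}3k_L$, and so $b_L\ge a_L/4$.

Next, $\lambda K=\tr(\sum_xP_x)^2=\sum_{\mathcal O}\|P_xP_y\|^2+\sum_La_L$. Also $\sum_L(|L|-1)k_L=\sum_xk_x\deg(x)$. These two identities give~\eqref{eqn:excess}. The pairs $(x,x)$ contribute $K$ to it.
\end{proof}

\begin{lemma} \label{lem:triple}
If $L=\{x,y,z\}$ is a line of size three and $F=F_L$, then
$$\big\|(P_y+P_z)P_x-\tfrac12P_x\big\|\le\|F\|,\qquad\big\|P_xP_yP_x-\tfrac14P_x\big\|\le\tfrac52\|F\|,\qquad k_x=O(k_y+\|F\|^2).$$
\end{lemma}

\begin{proof}
The first two bounds follow from the identities
$$(P_y+P_z)P_x-\tfrac12P_x=FP_x,\qquad P_xP_yP_x-\tfrac14P_x=P_xP_yF-P_xFP_z+\tfrac12P_xF.$$
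The second bound gives $\frac14\sqrt{k_x}\le\|P_xP_yP_x\|+\frac52\|F\|\le\sqrt{k_y}+\frac52\|F\|$, which implies the third.
\end{proof}

Call a line {\em good} if it has exactly three elements and each of them has degree at most $2D$. Write $x\sim y$ if $x$ and $y$ are distinct elements of a good line. In particular $x\not\sim x$. The set $N(x)=\{y:y\sim x\}$ has at most $2D$ elements. For all $x,y\in[n]$, define the {\em error}
$$e(x,y)=e(y,x)=\begin{cases}\|F_L\|&\text{if $x\sim y$ and $L$ is the line containing them,}\\ \|P_xP_y\|&\text{if }x\not\sim y.\end{cases}$$

\begin{lemma} \label{lem:clean}
We have $\sum_{x,y}e(x,y)^2=O(\Gamma)$ and $\sum_xk_x|N(x)|\ge DK-O(\Gamma)$.
\end{lemma}

\begin{proof}
Let $a$ be the sum of $a_L$ over the lines that are not good. We show that $a=O(\Gamma)$. Lines with at least four elements contribute at most $4\Gamma$ by Lemma~\ref{lem:excess}. Every other such line $L$ has size three and contains an $x$ with $\deg(x)>2D$. By Lemma~\ref{lem:triple}, $a_L=b_L+k_L/2=O(b_L+k_x)$. This $x$ lies on at most $\deg(x)\le2(\deg(x)-D)$ lines. So these lines also contribute $O(\Gamma)$, by~\eqref{eqn:excess}.

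Now $\sum_{x,y}e(x,y)^2\le\sum_{\mathcal O}\|P_xP_y\|^2+a+6\sum_Lb_L=O(\Gamma)$. Finally, $b_L\ge0$ means that $(|L|-1)k_L\le4a_L$. Hence $\sum_xk_x|N(x)|\ge\sum_xk_x\deg(x)-4a\ge DK-4a$.
\end{proof}

\subsection{The neighborhood of a space}

Fix $w\in[n]$. For $x\in N(w)$, let $x'$ be the third element of the line through $w$ and $x$. The map $x\mapsto x'$ is an involution of $N(w)$, and $e(w,x')=e(w,x)$.

\begin{definition}[path]
A {\em path} with {\em center} $w$ is a triple $(w;x,y)$ with $x,y\in N(w)$, possibly equal. It is {\em open} if $x\not\sim y$. It is {\em full} if $x\sim y$ and $x'\sim y$. Its {\em error} is
$$E(w;x,y)=\big(e(w,x)^2+e(w,y)^2+e(x,y)^2+e(x',y)^2\big)^{1/2}.$$
\end{definition}

Note that $E(w;x',y)=E(w;x,y)$. In each of the four terms, a given pair arises from at most $2D$ paths. So Lemma~\ref{lem:clean} gives
\begin{equation} \label{eqn:patherror}
\sum_{\text{paths}}E(w;x,y)^2=O(D\Gamma).
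\end{equation}

For $x,y\in N(w)$, define
$$A_x=2P_xP_w,\qquad U_x=A_x-A_{x'},\qquad G_{xy}=U_x^*U_y.$$
Then $U_x=2(P_x-P_{x'})P_w$ has operator norm at most $2$. We have the exact identities $A_x=P_xA_x$, $G_{xy}=P_wG_{xy}P_w$ and $G_{x'y}=G_{xy'}=-G_{xy}$.

We write $X\approx Y$ {\em with error $E$} if $\|X-Y\|=O(E)$. All the matrices below have operator norm $O(1)$. We may therefore add such relations, take adjoints, and multiply them by these matrices, a bounded number of times.

\begin{lemma} \label{lem:local}
Let $(w;x,y)$ be a path. With error $e(w,x)+e(w,y)$, we have
\begin{equation} \label{eqn:basic}
A_x^*A_x\approx P_w,\qquad A_xA_x^*\approx P_x,\qquad G_{xx}\approx3P_w,\qquad P_w+G_{xy}\approx4A_x^*A_y.
\end{equation}
With error $E(w;x,y)$, the following hold.
\begin{enumerate}
\item If $x\not\sim y$ then $G_{xy}\approx-P_w$. If $x'\not\sim y$ then $G_{xy}\approx P_w$.
\item If the path is full, then $\Rea G_{xy}\approx0$, $G_{xy}G_{xy}^*\approx3P_w$ and $\Rea(P_wP_xP_yP_w)\approx\frac1{16}P_w$.
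\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:triple} gives the first two relations in~\eqref{eqn:basic}. It also gives $A_x+A_{x'}\approx P_w$ and $P_wA_x=A_x^*P_w\approx\frac12P_w$, and likewise for $y$. Hence
$$G_{xy}\approx(2A_x-P_w)^*(2A_y-P_w)\approx4A_x^*A_y-P_w.$$
Taking $y=x$ gives $G_{xx}\approx3P_w$. This proves~\eqref{eqn:basic}.

Observe that $4A_x^*A_y=16P_wP_xP_yP_w$. If $x\not\sim y$, this has norm at most $16e(x,y)$, and so $G_{xy}\approx-P_w$. Replacing $x$ by $x'$ completes the first item.

Put $G=G_{xy}$. If $x\sim y$, then~\eqref{eqn:basic} and Lemma~\ref{lem:triple} give
$$(P_w+G)(P_w+G)^*\approx16A_x^*A_yA_y^*A_x\approx16A_x^*(P_xP_yP_x)A_x\approx4A_x^*A_x\approx4P_w.$$
If $x'\sim y$, we get $(P_w-G)(P_w-G)^*\approx4P_w$ in the same way. The difference of these two relations gives $\Rea G\approx0$, and their sum gives $GG^*\approx3P_w$. The last claim is the Hermitian part of $P_w+G\approx16P_wP_xP_yP_w$.
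\end{proof}

The next lemma shows that full paths of small error cannot be everywhere. Given $x,y,z\in N(w)$, consider the ten triples
\begin{gather}
(w;x,y),\quad(w;y,x),\quad(w;y,z),\quad(w;z,y),\quad(w;z,x),\quad(w;x,z),\label{eqn:six}\\
(x;y,z),\quad(x';y,z),\quad(x;y',z),\quad(x;y,z'),\label{eqn:four}
\end{gather}
where the primes refer to $w$. The triples~\eqref{eqn:six} are paths. If they are all full, then the triples~\eqref{eqn:four} are paths too.

\begin{lemma} \label{lem:four}
If all ten triples are full paths, and $E^2$ is the sum of their squared errors, then $k_w=O(E^2)$.
\end{lemma}

\begin{proof}
All relations in this proof have error $E$. Put $H_1=G_{xy}$, $H_2=G_{yz}$ and $H_3=G_{zx}$. By Lemma~\ref{lem:local},
\begin{equation} \label{eqn:skew}
H_i^*\approx-H_i,\qquad H_iH_i^*\approx3P_w.
\end{equation}
By~\eqref{eqn:basic},
$$(P_w+H_1)(P_w+H_2)(P_w+H_3)\approx64A_x^*A_yA_y^*A_zA_z^*A_x\approx64A_x^*(P_xP_yP_zP_x)A_x.$$
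Since $(x;y,z)$ is full, $\Rea(P_xP_yP_zP_x)\approx\frac1{16}P_x$. So the Hermitian part of the right side is $\approx4A_x^*A_x\approx4P_w$. Expanding the left side and using $\Rea H_i\approx0$, we obtain
\begin{equation} \label{eqn:expand}
\Rea(H_1H_2)+\Rea(H_1H_3)+\Rea(H_2H_3)+\Rea(H_1H_2H_3)\approx3P_w.
\end{equation}

The same computation applies to the other three paths in~\eqref{eqn:four}. Replacing $x$, $y$ or $z$ by its prime changes the signs of two of the $H_i$, a different two in each case. So~\eqref{eqn:expand} remains true when any two of $H_1,H_2,H_3$ are negated. Taking signed averages of the four resulting relations gives
$$\Rea(H_iH_j)\approx0\quad(i<j),\qquad\Rea(H_1H_2H_3)\approx3P_w.$$
With~\eqref{eqn:skew}, the first of these says that $H_iH_j\approx-H_jH_i$ for $i\ne j$. Thus $H=H_1H_2H_3$ satisfies $H^*\approx-H_3H_2H_1\approx H$. It follows that $H\approx3P_w$, and so $HH^*\approx9P_w$. But~\eqref{eqn:skew} gives $HH^*\approx27P_w$. Therefore $k_w=\|P_w\|^2=O(E^2)$.
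\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The {\em weight} of a path with center $w$ is $k_w$.

\begin{lemma} \label{lem:open}
There are absolute constants $\varepsilon,\beta\in(0,1)$ such that, if $\Gamma\le\varepsilon DK$, then the open paths have total weight at least $8\beta D^2K$.
\end{lemma}

\begin{proof}
If $\varepsilon$ is small enough, Lemma~\ref{lem:clean} gives $\sum_wk_w|N(w)|\ge DK/2$. By convexity,
\begin{equation} \label{eqn:quad}
\sum_wk_w|N(w)|^3\ge D^3K/8.
\end{equation}
Define the {\em cost} of a path to be its squared error if it is full, and its squared error plus its weight otherwise.

Consider a quadruple $(w,x,y,z)$ with $x,y,z\in N(w)$. Let $\kappa$ be the total cost of those triples in~\eqref{eqn:six} and~\eqref{eqn:four} that are paths. We claim that $k_w=O(\kappa)$. If one of the paths~\eqref{eqn:six} is not full, then $k_w\le\kappa$. If these are all full but one of the paths~\eqref{eqn:four} is not, then $\min\{k_x,k_{x'}\}\le\kappa$. As $e(w,x)^2\le\kappa$, the claim then follows from Lemma~\ref{lem:triple}. In the remaining case it follows from Lemma~\ref{lem:four}.

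A given path occurs in a given one of the ten positions for at most $2D$ quadruples. For a position in~\eqref{eqn:six}, the quadruple is determined by one more element of $N(w)$. For a position in~\eqref{eqn:four}, it is determined by $w$, which is a neighbor of the center of the path. Summing the claim over all quadruples and using~\eqref{eqn:quad}, we see that the total cost of all paths is $\Omega(D^2K)$.

By~\eqref{eqn:patherror}, the squared errors account for only $O(\varepsilon D^2K)$ of this. So, for small enough $\varepsilon$, the paths that are not full have total weight $\Omega(D^2K)$. If $(w;x,y)$ is not full, then it or $(w;x',y)$ is open. Hence the open paths carry at least half of that weight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:excess} gives $\Gamma\ge K$. It remains to show that $\Gamma=\Omega(DK\lambda/n)$. Since $\lambda\le n$, this is clear if $\Gamma>\varepsilon DK$. So we may assume that Lemma~\ref{lem:open} applies.

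Let $B$ be the set of $w$ with $k_w\ge1$ that are the center of at least $4\beta D^2$ open paths. The open paths with centers outside $B$ have total weight at most $4\beta D^2K$, and each $w$ is the center of at most $4D^2$ paths. Therefore
\begin{equation} \label{eqn:B}
\sum_{w\in B}k_w\ge\beta K.
\end{equation}

Fix $w\in B$. Then $4\beta D^2\le|N(w)|^2\le4D^2$, and at least $\beta|N(w)|^2$ pairs $(x,y)\in N(w)^2$ satisfy $x'\not\sim y$. Let $R$ be a $d\times k_w$ matrix whose columns are an orthonormal basis of $W_w$. Apply Theorem~\ref{thm:gram} to the matrices $U_xR$, $x\in N(w)$, with
$$\xi_{xy}=C\,E(w;x,y)/\sqrt{k_w}.$$
For a large enough absolute constant $C$, its three conditions follow from Lemma~\ref{lem:local}. Since $\beta$ is an absolute constant, we get
$$\sum_{x,y\in N(w)}E(w;x,y)^2=\Omega\big(|N(w)|^2k_w^2/d\big)=\Omega\big(D^2k_w^2/d\big).$$
Now sum over $w\in B$. By~\eqref{eqn:B} and Cauchy-Schwarz, $\sum_{w\in B}k_w^2\ge\beta^2K^2/n$. Comparing with~\eqref{eqn:patherror} gives
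$$D\Gamma=\Omega\Big(\frac{D^2K^2}{nd}\Big)=\Omega\Big(\frac{D^2K\lambda}{n}\Big),$$
as required.
\end{proof}

\section{Arrangements of dimension greater than \texorpdfstring{$3k$}{3k}} \label{sec:example}

\subsection{The construction}

Let $X$ be a set of nonzero vectors that spans $\F_2^m$. A {\em circuit} of $X$ is a minimal linearly dependent subset. The {\em Orlik--Solomon algebra} $\OS(X)$ is the exterior algebra over $\Q$ on generators $\omega_a$, $a\in X$, modulo the relations
$$\sum_{i=1}^r(-1)^i\,\omega_{a_1}\cdots\omega_{a_{i-1}}\omega_{a_{i+1}}\cdots\omega_{a_r}=0\qquad\text{for every circuit }\{a_1,\ldots,a_r\}.$$
Given a linear order on $X$, a {\em broken circuit} is a circuit with its smallest element removed. We use the following standard theorem, which holds for all simple matroids.

\begin{theorem}[{see \cite{OS80} and \cite[Sections 7.4 and 7.10]{Bjo92}}] \label{thm:nbc}
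For every linear order on $X$, the monomials $\prod_{a\in Y}\omega_a$, where $Y\subseteq X$ contains no broken circuit, form a basis of $\OS(X)$. The number of such sets $Y$ of size $m$ is $|\chi(X)|$, where
$$\chi(X)=\sum_{Y\subseteq X,\ \spn Y=\F_2^m}(-1)^{|Y|}.$$
\end{theorem}

Let $\mathcal A$ be the degree $m$ part of $\OS(\F_2^m\setminus\{0\})$. For $X$ as above, let $\mathcal A(X)\subseteq\mathcal A$ be the span of the degree $m$ monomials in the generators $\omega_a$, $a\in X$. For a nonzero subspace $S\subseteq\F_2^m$, let $X_S=\F_2^m\setminus S^\perp$. This set spans $\F_2^m$, because it is the complement of a proper subspace.

\begin{lemma} \label{lem:dim}
If $\dim S=j\ge1$, then $\dim\mathcal A(X_S)=2^{\binom j2}\prod_{i=j}^{m-1}(2^i-1)$.
\end{lemma}

\begin{proof}
Put $X=X_S$. The space $\mathcal A(X)$ is the image of the degree $m$ part of $\OS(X)$ under the natural map. Order $\F_2^m\setminus\{0\}$ so that the elements of $X$ come first. A broken circuit that lies in $X$ is then a broken circuit of $X$. By Theorem~\ref{thm:nbc}, the natural map is injective, and $\dim\mathcal A(X)=|\chi(X)|$.

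For a subspace $T$, the sum $\sum_{Y\subseteq X\cap T}(-1)^{|Y|}$ equals $1$ if $T\subseteq S^\perp$ and $0$ otherwise. In the lattice of subspaces, the M\"obius function of an interval of length $r$ is $(-1)^r2^{\binom r2}$. M\"obius inversion, with the subspaces $T\subseteq S^\perp$ grouped by their codimension $i$ in $S^\perp$, gives
$$\chi(X)=\sum_{i=0}^{m-j}\binom{m-j}{i}_{\!2}(-1)^{i+j}\,2^{\binom{i+j}2}=(-1)^j\,2^{\binom j2}\prod_{i=j}^{m-1}(1-2^i).$$
The last step uses $\binom{i+j}2=\binom i2+\binom j2+ij$ and the $q$-binomial theorem $\sum_i\binom ri_{2}\,2^{\binom i2}t^i=\prod_{i=0}^{r-1}(1+2^it)$ at $t=-2^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}, existence]
For $p\ne0$, put
$$X_p=\{a\in\F_2^m:a\cdot p=1\},\qquad V_p=\mathcal A(X_p).$$
Lemma~\ref{lem:dim} with $j=1$ and $j=m$ gives $\dim V_p=k$ and $\dim\mathcal A=2^{\binom m2}$. By Theorem~\ref{thm:nbc}, $\mathcal A$ is spanned by monomials of bases of $\F_2^m$. Every basis lies in some $X_p$, so the spaces $V_p$ span $\mathcal A$.

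Let $p\ne q$ and $S=\spn\{p,q\}$, so that $X_S=X_p\cup X_q$. We claim that
\begin{equation} \label{eqn:sum}
V_p+V_q=\mathcal A(X_S).
\end{equation}
One inclusion is clear. For the other, take a degree $m$ monomial with all indices in $X_S$. If its indices all lie in $X_p$, or all lie in $X_q$, we are done. Otherwise it has factors $\omega_a$ and $\omega_b$ with $a\in X_p\setminus X_q$ and $b\in X_q\setminus X_p$. Then $a+b\in X_p\cap X_q$, and the circuit $\{a,b,a+b\}$ gives
$$\omega_a\omega_b=\omega_a\omega_{a+b}-\omega_b\omega_{a+b}.$$
So the monomial is a combination of two monomials with fewer indices outside $X_p\cap X_q$. Induction on the number of such indices proves~\eqref{eqn:sum}.

Since $X_{p+q}\subseteq X_S$, we get $V_{p+q}\subseteq V_p+V_q$. Lemma~\ref{lem:dim} with $j=2$ gives $\dim(V_p+V_q)=2k$, and so $V_p\cap V_q=\{0\}$. Extending scalars to $\C$ gives the required arrangement.
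\end{proof}

\subsection{Optimality for the binary pattern}

\begin{proof}[Proof of Theorem~\ref{thm:example}, converse]
We use induction on $m$, starting from the trivial case $m=1$, where $\gamma_1=1$. Let $m\ge2$, let $V=\sum_pV_p$ and let $d=\dim V$. Let $Z_p\subseteq V^*$ be the annihilator of $V_p$, and put $Z_0=V^*$. By~\eqref{eqn:pattern}, $Z_p\cap Z_q\subseteq Z_{p+q}$ for all $p,q\in\F_2^m$. For $a\ne0$, let $Z^a=\bigcap_{q:\,a\cdot q=0}Z_q$. The induction hypothesis, applied to the hyperplane $a^\perp$, gives $\dim Z^a\ge d-\gamma_{m-1}k$.

Fix $p\ne0$. We claim that the $2^{m-1}$ spaces $Z^a$, $a\in X_p$, are linearly independent. Suppose that $z_a\in Z^a$ and $\sum_{a\in X_p}z_a=0$. For each $q\in\F_2^m$, put
$$\sigma_q=\sum_{a\in X_p,\ a\cdot q=0}z_a=-\sum_{a\in X_p,\ a\cdot(p+q)=0}z_a.$$
The two expressions show that $\sigma_q\in Z_q\cap Z_{p+q}\subseteq Z_p$. Thus $\sum_{a\in X_p}(-1)^{a\cdot q}z_a=2\sigma_q$ lies in $Z_p$ for every $q$. By Fourier inversion, each $z_a$ lies in $Z_p$. But $p$ and $a^\perp$ together span $\F_2^m$, so $Z^a\cap Z_p\subseteq\bigcap_qZ_q=\{0\}$. This proves the claim.

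It follows that $2^{m-1}(d-\gamma_{m-1}k)\le d$, which is the inequality $d\le\gamma_mk$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Take a $(k_0,1)$-SG arrangement of $n$ spaces with dimension $\sg(k_0,1)$, and write $k=qk_0+r$ with $0\le r<k_0$. Form the direct sum, index by index, of $q$ copies of this arrangement and $r$ copies of a list of $n$ distinct one-dimensional subspaces of $\C^2$. The result is a $(k,1)$-SG arrangement, so $\sg(k,1)\ge\lfloor k/k_0\rfloor\sg(k_0,1)$. Hence $\sg(k,1)/k$ converges to its supremum. This supremum is at least $\gamma_m$ for every $m$ by Theorem~\ref{thm:example}, and at most $4-c$ by Theorem~\ref{thm:sg}.
\end{proof}

\end{document}
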